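\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\Tie}{\mathsf{Tie}}

\title{When Does the Receiver Reap the Informational Surplus?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several senders commit to signals, and a receiver listens to the one he prefers. Gradwohl, Hahn, Hoefer and Smorodinsky showed that all Nash equilibria of this game are fully informative if each sender may be aligned with the receiver and ties are broken without regard to losing signals. We remove the assumption on preferences and find the receiver's exact worst-case loss over these tie-breaking rules and over all correlated equilibria. It is the largest loss of a signal on which no sender can improve without hurting the receiver. This yields a necessary and sufficient condition for full revelation. We also prove that their theorem holds for every tie-breaking rule, answering a question they left open, and we give a tight bound on the receiver's loss in approximate equilibria.
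\end{abstract}

\section{Introduction}

In the Bayesian persuasion model of \citet{KG11}, a sender who can commit to a signal may keep much of the value of his information. \citet{GHHS22}, henceforth GHHS, showed that competition can take all of it away. In their game each sender commits to a signal and the receiver consults only the one he prefers. They prove that every Nash equilibrium, pure or mixed, is fully informative.

Their theorem rests on two hypotheses. One concerns preferences: whatever a sender knows, he must consider it possible that any given rival wants exactly the action the receiver wants. The other concerns ties: a sender who is out of the running must not affect the receiver's choice among the rest. We call tie-breaking rules of this kind \emph{consistent}. GHHS leave open whether the second hypothesis can be dropped.

In this paper we identify what the first hypothesis should be replaced with, and we show that the second is unnecessary. The \emph{loss} of a signal is the amount by which it leaves the receiver short of his full-information payoff. A signal is \emph{acceptable} to a sender if he has no signal of his own that is better for him and at least as good for the receiver. It is a \emph{consensus signal} if it is acceptable to every sender. Let $\ell^*$ be the largest loss of a consensus signal. We prove three results.

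First, for arbitrary preferences, $\ell^*$ is exactly the receiver's worst-case loss under consistent tie-breaking (Theorem~\ref{thm:main}). The upper bound holds with probability one in every correlated equilibrium, and it is attained in a pure equilibrium. Full revelation is therefore guaranteed if and only if $\ell^*=0$.

Second, suppose that no signal with positive loss is acceptable both to its owner and to a rival. This is weaker than the preference hypothesis of GHHS. Then every Nash equilibrium is fully informative under \emph{every} tie-breaking rule (Theorem~\ref{thm:ties}), which answers their question.

Third, in an $\eps$-equilibrium the expected loss exceeds $\ell^*$ by $O(\eps^\gamma)$, where $\gamma$ measures the senders' disagreement (Theorem~\ref{thm:approx}). Our bound is attained with equality for every $\gamma\in(0,1)$.

\subsection{Motivating Examples}\label{sec:examples}

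All our examples are \emph{error games}. A state $\omega_R\in\{0,1\}$ is uniformly distributed. The receiver guesses it, and gets $1$ if he is right and $0$ otherwise. Sender $i$ observes $\omega_R$ and a stake $\theta_i$. He gets $\theta_i$ if the receiver errs and $0$ otherwise.

Let $e_k$ be the probability that the state is $k$ and the recommendation is wrong. The receiver is willing to follow both recommendations if and only if $e_0+e_1\le 1/2$. So a signal amounts to a choice of when to mislead the receiver, with total probability at most $1/2$, and this probability is its loss.

\begin{example}[Hostile senders]\label{ex:hostile}
Two senders both observe $(\theta_1,\theta_2)$, which is independent of $\omega_R$. It equals $(3,3)$ with probability $p\in[0,1/2]$, and otherwise it is equally likely to be $(2,1)$ or $(1,2)$. Both senders always want the receiver to err, so the theorem of GHHS does not apply.

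If the senders may mislead with probability $t\le p$, they agree to do so when the stakes are $(3,3)$. If $t>p$, each could obtain $3p+2(t-p)$ on his own, but no signal with loss $t$ gives them more than $6p+3(t-p)$ in total. Hence $\ell^*=p$. By Theorem~\ref{thm:main}, the receiver errs with probability at most $p$ in every equilibrium. When $p=0$ he never errs, although this is the worst outcome for both senders in every state.
\end{example}

Thus the receiver does not need a potential ally. It is enough that the senders disagree about when to mislead him. The next example shows that the size of the disagreement matters once the senders optimize only approximately.

\begin{example}[Slight disagreement]\label{ex:slight}
Fix $\gamma\in(0,1)$. There are two senders, and $\theta_1,\theta_2,\omega_R$ are independent. Each stake is $1$ with probability $1-\gamma/2$ and $-3$ with probability $\gamma/2$. The hypotheses of GHHS hold, so exact equilibria are fully informative. However, for $\gamma=0.01$ there is a profile in which no sender can gain more than $10^{-12}$ by deviating, and in which the receiver loses more than $80\%$ of the value of information in expectation. Theorem~\ref{thm:approx} constructs this profile and shows that it is the worst possible.
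\end{example}

\subsection{Related Literature}

Competition in persuasion has mostly been studied with a receiver who hears all the senders; see, for example, \citet{GK17} and, for zero-sum senders, \citet{RC20}. Our model is that of GHHS, whose results we cite by their numbers in the arXiv version. We use their observation that a sender can simulate a rival (their Lemma~1). Proposition~\ref{prop:earlier}(a) below is a restatement of their Lemma~3. Their Appendix~A raises the question about tie-breaking and settles it for pure equilibria.

The closest later work is by \citet{CGRRS25}. They assume that the receiver's utility is within $\eta$ of a translated convex combination of the senders' utilities. Their Theorem~6 shows that a receiver who selects one sender then loses at most $2\eta$ in pure equilibria, and their argument would also bound the expected loss in mixed ones. \citet{CGRS26} extend this approach to many receivers. These models allow conversations and privately informed receivers, which ours does not. Within the persuasion model, their condition implies $\ell^*\le2\eta$ (Proposition~\ref{prop:earlier}(b)). Thus both known sufficient conditions are ways of bounding $\ell^*$. Neither says anything about Example~\ref{ex:hostile}.

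Our arguments treat the loss of a signal as a price, and they borrow from the theory of Bertrand competition. \citet{JS15} show that the Bertrand outcome is the only correlated equilibrium, and the idea of undercutting whenever one's recommended price is high comes from that setting. The profile in Example~\ref{ex:slight} adapts the $\eps$-equilibria of \citet{BM04}. What is different here is that a losing sender cares about who wins and with which signal. This is why positive losses can survive, and why tie-breaking can serve as a punishment.

\section{Model}

There are $n\ge2$ senders and a receiver $R$. A state $(\omega_1,\dots,\omega_n,\omega_R)$ is drawn from a common prior on a finite set $\Omega_1\times\dots\times\Omega_n\times\Omega_R$. The receiver takes an action $a$ from a finite set $A$, and each player $k\in\{1,\dots,n,R\}$ gets $u_k(a,\omega_k)$. Sender $i$ observes $(\omega_i,\omega_R)$. His own coordinate may contain a copy of $\omega_R$, as it does in error games.

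A \emph{signal} of sender $i$ is a map $\pi:\Omega_i\times\Omega_R\to\Delta(A)$, read as a recommendation. As in GHHS, signals must be incentive compatible (IC), meaning that every recommendation is optimal under the posterior it induces, and the receiver follows them. The set $\Pi_i$ of IC signals of sender $i$ is a polytope. Let $\Pi$ be the disjoint union of these sets, and call $i$ the \emph{owner} of the signals in $\Pi_i$. Player $k$'s expected payoff from $\pi$ is $v_k(\pi)$, which is affine on each $\Pi_i$.

Fix an action $a^*(\omega_R)$ that is optimal for the receiver in each state $\omega_R$. The \emph{truthful} signal $\pi^*$ recommends $a^*(\omega_R)$, and it is available to every sender. The \emph{loss} of $\pi$ is
\[
\ell(\pi)=v_R(\pi^*)-v_R(\pi).
\]
Let $\Lambda$ be the loss from always recommending an action that is optimal under the prior. We assume $\Lambda>0$, since otherwise information is worthless. By IC, all losses lie in $[0,\Lambda]$. By mixing signals, every sender can offer any loss in this interval.

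The senders simultaneously offer signals $\pi_1,\dots,\pi_n$, and the receiver selects one of them. Call a sender a \emph{leader} if his signal has the smallest loss. A \emph{decision rule} is a Borel map $D$ that assigns to each profile of signals a distribution over its leaders.

\begin{definition}
A decision rule $D$ is \emph{consistent} if it takes the same value on any two profiles that differ only in the signal of a sender who is a leader in neither.
\end{definition}

The uniform rule is consistent. So is every \emph{priority rule}, which selects the first leader in a fixed order, and so is every rule allowed in Appendix~A of GHHS. When $n=2$, all rules are consistent.

\begin{definition}
Fix a decision rule and $\eps\ge0$. A Borel distribution over $\Pi_1\times\dots\times\Pi_n$ is a \emph{correlated $\eps$-equilibrium} ($\eps$-CE) if no sender $i$ can raise his expected payoff by more than $\eps$ by offering $f(\pi_i)$ in place of $\pi_i$, for any Borel $f:\Pi_i\to\Pi_i$. If it is also a product distribution, it is a \emph{Nash $\eps$-equilibrium} ($\eps$-NE). When $\eps=0$ we write CE and NE.
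\end{definition}

Given such a distribution, let $X$ be the selected signal, let $L_i=\ell(\pi_i)$, and let $L=\min_iL_i=\ell(X)$. The distribution is \emph{fully informative} if $L=0$ almost surely. We write $\Tie$ for the event that there are at least two leaders, and $E[Y;F]$ for $E[Y\mathbf 1_F]$.

The hypotheses of GHHS imply the following two assumptions. We impose them only where stated.

\begin{assumption}\label{as:unique}
In each state $\omega_R$, the action $a^*(\omega_R)$ is the receiver's only optimal action.
\end{assumption}

\begin{assumption}\label{as:aligned}
For all senders $i\ne j$ and every $(\omega_j,\omega_R)$ of positive probability, there is an $\omega_i$ with $P(\omega_i\mid\omega_j,\omega_R)>0$ such that $a^*(\omega_R)$ is the unique maximizer of $u_i(\cdot,\omega_i)$.
\end{assumption}

\section{Fully-Informative Equilibrium}

For $t\ge0$, let
\[
\phi_i(t)=\max\{v_i(\rho):\rho\in\Pi_i,\ \ell(\rho)\le t\}
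\]
be the most that sender $i$ can obtain while costing the receiver at most $t$. His \emph{shortfall} from a signal $\pi\in\Pi$ is
\[
s_i(\pi)=\phi_i(\ell(\pi))-v_i(\pi).
\]
Write $s=\sum_is_i$. Lemma~\ref{lem:basic} below shows that shortfalls are nonnegative and continuous.

\begin{definition}
A signal $\pi$ is \emph{acceptable} to sender $i$ if $s_i(\pi)=0$. It is a \emph{consensus signal} if it is acceptable to all senders. The largest loss of a consensus signal is denoted $\ell^*$, with $\ell^*=0$ if there is no such signal.
\end{definition}

Our main result needs neither of the two assumptions.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Under any consistent rule, every CE satisfies $L\le\ell^*$ almost surely.
\item[(b)] Suppose $\ell^*>0$. Under some priority rule there is a pure NE with $L=\ell^*$. Under any rule, and for any $\eps>0$, there is a pure $\eps$-NE with $L\ge\ell^*-\eps$.
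\end{enumerate}
In particular, every NE under every consistent rule is fully informative if and only if $\ell^*=0$. The same is true of CE.
\end{theorem}

For rules that need not be consistent, we rule out agreement among pairs of senders.

\begin{theorem}\label{thm:ties}
Under Assumption~\ref{as:unique}, the following are equivalent.
\begin{enumerate}
\item[(i)] No signal with positive loss is acceptable both to its owner and to another sender.
\item[(ii)] For every set of at least two senders and every decision rule, every NE of the game played by these senders is fully informative.
\end{enumerate}
\end{theorem}

For approximate equilibria, fix constants $0<c<\kappa$ such that
\begin{equation}\label{eq:constants}
s(\pi)\ge c\,(\ell(\pi)-\ell^*)
\qquad\text{and}\qquad
\sum_i\bigl(\phi_i(t')-\phi_i(t)\bigr)\le\kappa\,(t'-t)
\end{equation}
for all $\pi\in\Pi$ and all $0\le t\le t'$. We show below that such constants always exist. Put $\gamma=c/\kappa$ and $W=\Lambda-\ell^*$.

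\begin{theorem}\label{thm:approx}
Suppose $W>0$ and $z=n\eps/(cW)\in(0,1)$. Under any consistent rule, every $\eps$-CE satisfies
\[
E\bigl[(L-\ell^*)^+\bigr]\le W\,\frac{z^\gamma-\gamma z}{1-\gamma}.
\]
For all $\gamma,z\in(0,1)$, equality holds for an $\eps$-NE of Example~\ref{ex:slight} under the uniform rule, with $c=2\gamma$ and $\kappa=2$.
\end{theorem}

The next proposition places the earlier results within ours.

\begin{proposition}\label{prop:earlier}
\leavevmode
\begin{enumerate}
\item[(a)] Under Assumptions~\ref{as:unique} and~\ref{as:aligned}, no signal with positive loss is acceptable to a sender other than its owner. Hence condition (i) of Theorem~\ref{thm:ties} holds and $\ell^*=0$.
\item[(b)] If there are $w_1,\dots,w_n\ge0$ and a constant $w_0$ such that $|w_0+\sum_iw_iu_i-u_R|\le\eta$ for every action and every state of positive probability, then $\ell^*\le2\eta$.
\end{enumerate}
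\end{proposition}

\begin{corollary}\label{cor:ghhs}
Under the assumptions of GHHS on preferences, every NE is fully informative under every decision rule, and every CE is fully informative under every consistent rule.
\end{corollary}

These two extensions cannot be combined. Appendix~\ref{app:ties} gives a CE that is not fully informative, under an inconsistent rule, in an instance satisfying the assumptions of GHHS.

The idea behind the proofs is easiest to see for a pure profile. Suppose the selected signal has loss $t>0$ and is not acceptable to sender $i$. Then $i$ can offer a loss just below $t$, be selected, and earn almost $\phi_i(t)$, which is a strict gain. For a random profile, we let $i$ undercut only when his own signal has a loss close to or above the largest possible value of $L$. Under a consistent rule, this does not affect the outcome when a rival offers a much better signal. Under an inconsistent rule it may, because the receiver can punish $i$ through his choice among tied rivals. The additional work in Theorem~\ref{thm:ties} is to show that such ties do not occur in a NE.

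\subsection{Preliminary Lemmas}

\begin{lemma}\label{lem:basic}
Each $\phi_i$ is nondecreasing, concave and Lipschitz on $[0,\infty)$. Each $s_i$ is nonnegative, continuous and concave on every $\Pi_j$. In particular, $v_i(\pi)\le\phi_i(t)$ for every $\pi\in\Pi$ with $\ell(\pi)\le t$.
\end{lemma}

\begin{proof}
The image of $\Pi_i$ under $(\ell,v_i)$ is a polygon that contains a point with $\ell=0$. Hence $\phi_i$ is nondecreasing, concave and piecewise linear with finitely many pieces. Since $\ell$ and $v_i$ are affine on $\Pi_j$, the function $s_i$ is continuous and concave there.

Nonnegativity follows from the simulation argument of GHHS. Given $\pi\in\Pi_j$, let $\rho$ recommend $a$ at $(\omega_i,\omega_R)$ with the conditional probability that $\pi$ recommends $a$ given $(\omega_i,\omega_R)$. Then $\rho$ and $\pi$ induce the same law of $(a,\omega_i,\omega_R)$. So $\rho$ is IC, $\ell(\rho)=\ell(\pi)$, and $v_i(\pi)=v_i(\rho)\le\phi_i(\ell(\pi))$.
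\end{proof}

\begin{lemma}\label{lem:vertex}
Let $h\ge0$ be concave on $\Pi_j$, and suppose that $\ell(\pi)\le b$ whenever $h(\pi)=0$. Then $h\ge c_0(\ell-b)$ on $\Pi_j$ for all sufficiently small $c_0>0$.
\end{lemma}

\begin{proof}
At each vertex of $\Pi_j$, either $h>0$ or $\ell\le b$. There are finitely many vertices, so the inequality holds at all of them when $c_0$ is small. It extends to $\Pi_j$ because $h-c_0(\ell-b)$ is concave.
\end{proof}

Lemma~\ref{lem:vertex} with $h=s$ and $b=\ell^*$ provides the constant $c$ in \eqref{eq:constants}, and Lemma~\ref{lem:basic} provides $\kappa$.

Under Assumption~\ref{as:unique} we need one more constant. Let $d>0$ be the least amount the receiver can lose by taking a suboptimal action in a state. A signal $\pi$ then departs from $a^*(\omega_R)$ with probability at most $\ell(\pi)/d$. So $|v_i(\pi)-v_i(\pi^*)|$ is at most a constant times $\ell(\pi)$, and there is a $K>0$ such that, for all $i$,
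\begin{equation}\label{eq:K}
\ell(\pi)=\ell(\pi')=m\quad\Longrightarrow\quad|v_i(\pi)-v_i(\pi')|\le Km.
\end{equation}

The next lemma describes the only deviation used in our upper bounds.

\begin{lemma}\label{lem:undercut}
Fix an $\eps$-CE under a rule $D$, a sender $i$, a number $t\in(0,\Lambda]$, and a Borel set $B\subseteq[t,\Lambda]$. Let
\[
\Gamma=E\bigl[\phi_i(t)-v_i(X);\ L_i\in B,\ L\ge t\bigr].
\]
\begin{enumerate}
\item[(a)] If $D$ is consistent, then $\Gamma\le\eps$.
\item[(b)] If Assumption~\ref{as:unique} holds, then for any $D$ we have $\Gamma\le\eps+Kt\,P(L_i\in B,\ 0<L<t,\ \Tie)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\min_{k\ne i}L_k$ and fix $\eta>0$. We first find $\rho\in\Pi_i$ whose loss $r$ satisfies
\[
r<t,\qquad P(M=r)=0,\qquad v_i(\rho)\ge\phi_i(t)-\eta.
\]
Take $\rho_0\in\Pi_i$ attaining $\phi_i(t)$, and take $\rho_1\in\Pi_i$ whose loss is less than $t$ and different from $\ell(\rho_0)$. For $\lambda\in(0,1]$, the signals $(1-\lambda)\rho_0+\lambda\rho_1$ have distinct losses, all less than $t$. Since $M$ has countably many atoms, some small $\lambda$ gives the required $\rho$.

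Let sender $i$ offer $\rho$ whenever $L_i\in B$, and otherwise leave his signal unchanged. On the event $\{L_i\in B\}$ there are, almost surely, three cases.
\begin{enumerate}
\item $M\ge t$, or equivalently $L\ge t$. Now $\rho$ is selected, and $i$ gains at least $\phi_i(t)-v_i(X)-\eta$.
\item $r<M<t$. Again $\rho$ is selected. The signal selected before had loss $M<t$, so it gave $i$ at most $\phi_i(t)$ by Lemma~\ref{lem:basic}. His gain is at least $-\eta$.
\item $M<r$. Then $L=M$, and $i$ is not a leader before or after the deviation. His gain is $0$ if $D$ is consistent or if there is a single leader. Otherwise, under Assumption~\ref{as:unique}, \eqref{eq:K} shows that his gain is $0$ when $M=0$ and at least $-Kt$ when $M>0$.
\end{enumerate}
The expected gain is at most $\eps$. Adding the three cases and letting $\eta\to0$ proves both claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:earlier}]
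(a) We recall the argument of GHHS. Let $\pi\in\Pi_j$ have positive loss, let $i\ne j$, and let $x$ be the law of $(a,\omega_i,\omega_R)$ under $\pi$. Some action $\bar a$ is recommended with positive probability in a state where it is suboptimal for the receiver.

Consider any $\omega_R$ whose marginal $x(\bar a,\omega_R)$ is positive. Given $(\omega_j,\omega_R)$, the recommendation is independent of $\omega_i$. Assumption~\ref{as:aligned} therefore gives a state $h(\omega_R)\in\Omega_i$ in which $a^*(\omega_R)$ is uniquely optimal for $i$, and for which $x(\bar a,h(\omega_R),\omega_R)>0$. For a small $\lambda>0$ and each such $\omega_R$, move mass $\lambda x(\bar a,\omega_R)$ from $(\bar a,h(\omega_R),\omega_R)$ to $(a^*(\omega_R),h(\omega_R),\omega_R)$.

The law of $(\omega_i,\omega_R)$ is unchanged, so the result defines a signal of $i$. It is IC, because the measure on $\Omega_R$ attached to $\bar a$ is first scaled by $1-\lambda$, and each action then gains mass only in states where it is optimal. It is strictly better than $\pi$ for both $i$ and the receiver. Hence $s_i(\pi)>0$.

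(b) A consensus signal $\pi$ satisfies $v_i(\pi)=\phi_i(\ell(\pi))\ge v_i(\pi^*)$ for every $i$. Therefore
\[
v_R(\pi)\ge w_0+\sum_iw_iv_i(\pi)-\eta\ge w_0+\sum_iw_iv_i(\pi^*)-\eta\ge v_R(\pi^*)-2\eta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(a) Consider an $\eps$-CE under a consistent rule, and let $t\in(\ell^*,\Lambda]$. On the event $\{L\ge t\}$, \eqref{eq:constants} gives
\[
\sum_i\bigl(\phi_i(t)-v_i(X)\bigr)=s(X)-\sum_i\bigl(\phi_i(L)-\phi_i(t)\bigr)\ge c(L-\ell^*)-\kappa(L-t).
\]
Apply Lemma~\ref{lem:undercut}(a) with $B=[t,\Lambda]$, so that its event is $\{L\ge t\}$, and sum over $i$. We obtain
\begin{equation}\label{eq:key}
E\bigl[c(L-\ell^*)-\kappa(L-t);\ L\ge t\bigr]\le n\eps.
\end{equation}
Now let $\eps=0$, and suppose that the essential supremum $\tau$ of $L$ exceeds $\ell^*$. For $t\in(\ell^*,\tau)$, the event $\{L\ge t\}$ has positive probability. On it, the integrand in \eqref{eq:key} is almost surely at least $c(t-\ell^*)-\kappa(\tau-t)$. This is positive when $t$ is close to $\tau$, a contradiction.

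(b) Let $\pi\in\Pi_j$ be a consensus signal with loss $\ell^*$. Let $j$ offer $\pi$, let every other sender offer any signal with loss $\ell^*$, and give $j$ top priority. Each sender $i$ then gets $v_i(\pi)=\phi_i(\ell^*)$. After any unilateral deviation, a signal with loss at most $\ell^*$ is still on offer, because $n\ge2$. By Lemma~\ref{lem:basic}, the deviator gets at most $\phi_i(\ell^*)$. So the profile is a NE.

Under an arbitrary rule, let $j$ offer $(1-\lambda)\pi+\lambda\pi^*$ instead, with $\lambda>0$. This signal has loss $(1-\lambda)\ell^*$ and is selected. Deviations still yield at most $\phi_i(\ell^*)$, and sender $i$'s payoff tends to $\phi_i(\ell^*)$ as $\lambda\to0$. A small $\lambda$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ties}}

The main step is to exclude ties. A sender involved in a tie would like to undercut, and only ties at lower losses can deter him. There need not be a lowest tie, so we compare probabilities. His incentive is of the order of one rival's atom, whereas a punishment requires two rivals to hit atoms at the same time.

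\begin{lemma}\label{lem:noties}
Suppose that Assumption~\ref{as:unique} and condition (i) of Theorem~\ref{thm:ties} hold. Then every NE, under any decision rule, satisfies $P(\Tie,\ L>0)=0$.
\end{lemma}

\begin{proof}
By (i) and Lemma~\ref{lem:vertex}, there is a $c_0>0$ such that
\begin{equation}\label{eq:pair}
s_i(\pi)+s_j(\pi)\ge c_0\,\ell(\pi)\qquad\text{for all }i\ne j\text{ and }\pi\in\Pi_j.
\end{equation}
Let $T=\{t>0:P(\Tie,\ L=t)>0\}$. The variables $L_k$ are independent, so almost surely two of them can coincide only at a common atom. As there are countably many atoms, $P(\Tie,\ L>0,\ L\notin T)=0$. It thus suffices to show that $T$ is empty.

Suppose it is not. For $t\in T$, let $p(t)\ge q(t)>0$ be the two largest of the $n$ numbers $P(L_k=t)$. Note that $\sum_{t\in T}p(t)\le n$.

Fix $t\in T$, and apply Lemma~\ref{lem:undercut}(b) with $B=\{t\}$ and $\eps=0$. On $\{L_i=t,\ L\ge t\}$ we have $L=t$, so the integrand is $s_i(X)$. A tie at $t'<t$ while $L_i=t$ requires two senders other than $i$ to offer loss $t'$. By independence, this event has probability at most $p(t)\,n^2p(t')q(t')$. Summing over $i$ gives
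\begin{equation}\label{eq:upper}
\sum_iE\bigl[s_i(X);\ L_i=L=t\bigr]\le Kt\,n^3\,p(t)\sum_{t'\in T,\ t'<t}p(t')q(t').
\end{equation}

On the event $\{\Tie,\ L=t\}$, both the owner of $X$ and some other sender offer loss $t$. By \eqref{eq:pair} and the nonnegativity of shortfalls, the left side of \eqref{eq:upper} is at least $c_0t\,P(\Tie,\ L=t)$. Such a tie occurs whenever the two senders with the largest atoms at $t$ both offer $t$ and all others offer at least $t$. Hence
\[
P(\Tie,\ L=t)\ge p(t)\,q(t)\,P(L\ge t).
\]
Cancelling $t\,p(t)$, we obtain
\[
c_0\,P(L\ge t)\,q(t)\le Kn^3\sum_{t'\in T,\ t'<t}p(t')q(t').
\]
Fix $t_1\in T$. Then $P(L\ge t_1)>0$, and with $C=Kn^3/(c_0P(L\ge t_1))$ we have
\begin{equation}\label{eq:recursion}
q(t)\le C\sum_{t'\in T,\ t'<t}p(t')q(t')\qquad\text{for all }t\in T\text{ with }t\le t_1.
\end{equation}

Choose $t_2\in T$ with $t_2\le t_1$ and $C\sum_{t'\in T,\,t'<t_2}p(t')\le1/2$. If $T$ has a least element, that element will do, since the sum is then empty. If not, the index set of the sum decreases to the empty set as $t_2$ decreases to $\inf T$, so the sum tends to $0$.

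Let $Q=\sup\{q(t):t\in T,\ t\le t_2\}$, which lies in $(0,1]$. By \eqref{eq:recursion}, $Q\le Q/2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ties}]
Suppose (i) holds. Whether a signal is acceptable to a sender does not depend on which other senders are present. So (i) is inherited by subsets, and it suffices to treat the game with all $n$ senders. Condition (i) implies $\ell^*=0$.

Fix a decision rule and a NE. By Lemma~\ref{lem:noties}, the probability in Lemma~\ref{lem:undercut}(b) is always zero, so $\Gamma\le0$. This is the only consequence of consistency that was used in proving Theorem~\ref{thm:main}(a). That proof now gives $L=0$ almost surely.

Conversely, suppose that $\pi\in\Pi_j$ has positive loss and is acceptable to $j$ and to some $i\ne j$. Then $\pi$ is a consensus signal of the game played by $i$ and $j$ alone. By Theorem~\ref{thm:main}(b), (ii) fails.
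\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}

\begin{proof}
\emph{The bound.} Let $Z=(L-\ell^*)^+$, which takes values in $[0,W]$. Define $S(y)=P(Z\ge y)$ and $G(y)=E[(Z-y)^+]$. The function $G$ is Lipschitz, $G'=-S$ almost everywhere, and $G(W)=0$. Also, $E[Z;\ Z\ge y]=G(y)+yS(y)$.

For $y\in(0,W]$, inequality \eqref{eq:key} at $t=\ell^*+y$ reads
\[
c\bigl(G(y)+yS(y)\bigr)-\kappa G(y)\le n\eps.
\]
With $\alpha=(1-\gamma)/\gamma$, this says that $yS(y)\le\alpha G(y)+zW$. Hence the locally Lipschitz function $y^\alpha\bigl(G(y)+zW/\alpha\bigr)$ has a nonnegative derivative almost everywhere on $(0,W]$. Comparing its values at $y$ and at $W$ gives
\[
G(y)\le\frac{zW}{\alpha}\Bigl((W/y)^\alpha-1\Bigr).
\]
At $y=Wz^\gamma$ we conclude that
\[
E[Z]\le y+G(y)\le Wz^\gamma+\frac{W}{\alpha}(z^\gamma-z)=W\,\frac{z^\gamma-\gamma z}{1-\gamma}.
\]

\emph{Equality.} In Example~\ref{ex:slight}, a signal with loss $t\le1/2$ gives its owner at most $t$. He obtains exactly $t$ by misleading only when his stake is $1$, which is feasible because $1-\gamma/2>1/2$. By independence, any signal with loss $t$ gives his rival $E[\theta_i]\,t=(1-2\gamma)t$. Thus $\phi_i(t)=\min\{t,1/2\}$ and $s\ge2\gamma\ell$. It follows that $\ell^*=0$, that $W=1/2$, and that $c=2\gamma$ and $\kappa=2$ satisfy \eqref{eq:constants}. With these values, $\eps=\gamma z/2$.

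Put $t_0=z^\gamma/2$. Let each sender independently draw a loss from $[t_0,1/2]$ according to
\[
P(L_i\ge t)=H(t),\qquad H(t)=(t_0/t)^{1/(2\gamma)},
\]
and offer his best signal with that loss. The only atom is at $1/2$, and it has mass $\sqrt z$.

Against this strategy, the best signal with loss $t<t_0$ earns $t$. The best signal with loss $t\in[t_0,1/2)$ earns
\[
U(t)=tH(t)-(1-2\gamma)\int_{t_0}^tyH'(y)\,dy.
\]
Here $U(t_0)=t_0$ and $U'=H+2\gamma tH'=0$, so $U(t)=t_0$ throughout. At $t=1/2$ a tie occurs with probability $\sqrt z$, and it pays $(1-\gamma)/2$ instead of $1/2$. The payoff there is $t_0-\gamma\sqrt z/2$.

So a best response earns $t_0$, while the prescribed strategy earns $t_0-\gamma z/2=t_0-\eps$. The profile is therefore an $\eps$-NE. Finally, $P(L\ge t)=H(t)^2$ on $[t_0,1/2]$, so
\[
E[L]=t_0+\int_{t_0}^{1/2}(t_0/t)^{1/\gamma}\,dt=\frac12\cdot\frac{z^\gamma-\gamma z}{1-\gamma}.\qedhere
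\]
\end{proof}

\section{Discussion and Summary}

Under consistent tie-breaking, the senders can keep part of the surplus only if they agree on how to mislead the receiver. The possibility of alignment in GHHS and the convex-hull condition of \citet{CGRRS25} both work by limiting such agreement. The resulting quantity $\ell^*$ can be found by solving finitely many linear programs. Indeed, since $s$ is concave and nonnegative, a consensus signal is a mixture of vertices of some $\Pi_j$ that are themselves consensus signals.

The solution concept in Theorem~\ref{thm:main} cannot be weakened to coarse correlated equilibrium, in which only constant deviations are allowed. This is familiar from Bertrand competition \citep{NP10} and first-price auctions \citep{FLN16}, and Example~\ref{ex:slight} with $\gamma=1/2$ is a Bertrand game. Let both senders offer their best signals with a common loss $Y\in[1/(2e),1/2]$, where $P(Y\ge t)=1/(2et)$. Under the uniform rule each earns $E[Y]/2=1/(2e)$, and no fixed signal earns more.

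Two questions remain. First, Theorem~\ref{thm:main}(b) attains $\ell^*$ in an exact equilibrium by choosing the priority rule. For a fixed consistent rule, such as the uniform one, Theorems~\ref{thm:main} and~\ref{thm:approx} show that $\ell^*$ is the limit of the worst expected loss in $\eps$-equilibria as $\eps\to0$. We do not claim that an exact equilibrium always attains it. Second, for a fixed set of three or more senders and unrestricted rules, $\ell^*=0$ is necessary for full revelation in all NE, and condition (i) of Theorem~\ref{thm:ties} is sufficient under Assumption~\ref{as:unique}. Example~\ref{ex:nash} below shows that $\ell^*=0$ alone is not sufficient, and we do not know the exact condition. With two senders the two conditions coincide.

\appendix
\section{Inconsistent Tie-Breaking Rules}\label{app:ties}

We show that Theorem~\ref{thm:ties} does not extend to correlated equilibria, and that its condition (i) cannot be replaced by $\ell^*=0$.

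Both examples are error games with \emph{partisan} senders, whose preferences are those of Example~1 in GHHS. Each partisan is biased with probability $9/10$, independently of the others and of $\omega_R$, and he knows only his own bias. His stake is $1$ if he is biased and $\omega_R=0$, and it is $-1$ otherwise. We use three facts about a signal with loss $t$.
\begin{itemize}
\item It gives a partisan at most $t$, and at most $4t/5$ if he is not its owner.
\item If it misleads only when $\omega_R=0$, it gives exactly $4t/5$ to every partisan other than its owner.
\item If it misleads only when $\omega_R=1$, it gives $-t$ to every partisan.
\end{itemize}

\begin{example}[A CE that is not fully informative]\label{ex:corr}
There are three partisans, so the assumptions of GHHS on preferences hold. For $m\ge0$ let $t_m=2^{-m}/4$. Let $g_m$ be a signal of sender 1 with loss $t_m$ that misleads only when $\theta_1=1$. Let $b_m$ denote a signal of sender 2 or 3 with loss $t_m$ that misleads only when $\omega_R=1$.

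Put probability $1/3$ on the profile $(g_0,b_0,b_0)$. For each $m\ge1$, put probability $2^{-m}/3$ on each of the profiles
\[
(g_m,b_m,b_{m-1})\qquad\text{and}\qquad(g_m,b_{m-1},b_m).
\]
At these profiles the receiver selects sender 1. At every other profile he selects the highest-numbered leader. Clearly $L>0$ always.

When sender 1 is told to offer $g_m$, he earns $t_m$. He cannot earn more, because a rival offers loss $t_m$.

Suppose sender 2 is told to offer $b_m$; sender 3 is symmetric. With probability $2/3$, sender 1 offers $g_m$. With probability $1/3$, senders 1 and 3 offer $g_{m+1}$ and $b_{m+1}$. Obeying earns
\[
\tfrac45\bigl(\tfrac23t_m+\tfrac13t_{m+1}\bigr)=\tfrac23t_m.
\]
A deviation with loss at most $t_{m+1}$ earns at most $t_{m+1}=t_m/2$. Any other deviation earns at most $t_m$ in the first case, and causes $b_{m+1}$ to be selected in the second. It therefore earns at most $\frac23t_m-\frac13t_{m+1}=t_m/2$. So the distribution is a CE.
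\end{example}

\begin{example}[A NE that is not fully informative although $\ell^*=0$]\label{ex:nash}
Senders 1 and 2 are partisans. Senders 3 and 4 have stake $0$ and observe only $\omega_R$. A signal with loss $t\in(0,1/2]$ is not owned by at least one partisan $i$, and it gives him at most $4t/5<\min\{t,9/20\}\le\phi_i(t)$. Hence $\ell^*=0$.

Let $r=1/32$, and let $o$ be the signal that always recommends $1$, which has loss $1/2$. Senders 1 and 2 offer $o$. Sender 3 misleads only when $\omega_R=0$, with loss $r$ or $8r$, each with probability $1/2$. Independently, sender 4 offers with equal probabilities either $o$ or a signal with loss $r$ that misleads only when $\omega_R=1$. The receiver selects the lowest-numbered leader if senders 1 and 2 both offer $o$, and the highest-numbered leader otherwise. Clearly $L\ge r$ always.

Senders 3 and 4 are indifferent among all outcomes. A partisan's payoffs in the four equally likely cases are as follows.
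\[
\begin{array}{l|cccc}
(L_3,L_4) & (r,r) & (r,1/2) & (8r,r) & (8r,1/2)\\ \hline
\text{offering }o & 4r/5 & 4r/5 & -r & 32r/5\\
\text{offering another signal with loss above }r & -r & 4r/5 & -r & \le8r
\end{array}
\]
Offering $o$ earns $7r/4$. Any other signal with loss above $r$ earns at most $17r/10$, and a signal with loss at most $r$ earns at most $r$. So the profile is a NE.
\end{example}

\end{document}
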